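\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Scott's Isomorphism Problem]{Scott's Isomorphism Problem for Infinite Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For infinite cardinals $\kappa<\lambda\leq\mu^+$, consider the group of permutations of $\mu$ that move fewer than $\lambda$ points, modulo those that move fewer than $\kappa$. A problem going back to Scott's 1964 book asks which of these groups are isomorphic. We show that each non-simple group in this family determines its three cardinals, and that for the simple groups the answer is independent of ZFC.

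If $0^\#$ does not exist there are exceptional isomorphisms, and we find all coincidences among the groups with $\kappa$ regular. For instance, the countably supported permutations modulo the finitary ones form the same group on $\aleph_\omega$ points as on $\aleph_{\omega+1}$ points. In contrast, it is consistent relative to a supercompact cardinal that the groups with $\kappa=\aleph_0$ are pairwise non-isomorphic. Both results come from describing isomorphisms by bijections between sets of size $\kappa$ and asking how these patch together.
\end{abstract}

\maketitle

\section{Introduction}

For an infinite set $X$ and an infinite cardinal $\lambda$, let $S_\lambda(X)$ be the group of permutations of $X$ that move fewer than $\lambda$ points. By the Baer-Schreier-Ulam Theorem \cite{Baer,Scott}, these groups and the finitary alternating group are the non-trivial normal subgroups of $\Sym(X)$. They give a family of quotients
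\[ G(\kappa,\lambda,\mu)=S_\lambda(\mu)/S_\kappa(\mu)\qquad(\aleph_0\leq\kappa<\lambda\leq\mu^+).\]
Such a group is simple exactly when $\lambda=\kappa^+$, and it is then a composition factor of $\Sym(\mu)$.

The problem of deciding which of these groups are isomorphic goes back to Scott's book \cite{Scott}, and is recalled by Shelah and Truss \cite{ST}. One would expect different triples of cardinals to give different groups. Our aim is to show that this is right for the non-simple groups, that it can fail for the simple ones, and that ZFC does not decide which of the groups are isomorphic.
\vspace{2ex}

\noindent{\bf Main Theorem} {\em
\begin{enumerate}
\item If $\lambda>\kappa^+$, then $G(\kappa,\lambda,\mu)$ is isomorphic to the group of no other triple.
\item Suppose that $0^\#$ does not exist, as is the case when $V=L$. Two distinct triples with regular first entries have isomorphic groups iff they are
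\[(\kappa,\kappa^+,\mu)\quad\mbox{and}\quad(\kappa,\kappa^+,\mu^+)\]
for a singular cardinal $\mu$ of cofinality $\kappa$.
\item Relative to a supercompact cardinal, it is consistent that each group $G(\aleph_0,\lambda,\mu)$ is isomorphic to the group of no other triple.
\end{enumerate}}
\vspace{2ex}

In particular, granted the consistency of a supercompact cardinal, the statement
\[ S_{\aleph_1}(\aleph_\omega)/S_{\aleph_0}(\aleph_\omega)\;\cong\; S_{\aleph_1}(\aleph_{\omega+1})/S_{\aleph_0}(\aleph_{\omega+1})\]
is independent of ZFC. By (2), some large cardinal assumption is needed in (3). For simple groups with $\kappa$ singular we obtain necessary conditions for isomorphism, but not a full classification.

The closest earlier work is that of Shelah and Truss \cite{ST}, who analyze these groups up to elementary equivalence. Truss \cite{Truss} determined the automorphisms of $\Sym(\omega)/S_{\aleph_0}(\omega)$, see also \cite{ACM}. Cornulier \cite{Cornulier} observes that the groups $\Sym(\mu)/S_{\aleph_0}(\mu)$ are distinguished by their chains of normal subgroups. None of this recovers $\mu$ from the simple group $G(\kappa,\kappa^+,\mu)$. Part (1) of the Main Theorem is a fairly direct application of Rubin's reconstruction method \cite{Rubin}, and the substance is in (2) and (3). We know of no earlier example, under any hypothesis, of distinct triples with isomorphic groups.

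Our method comes from Harding's version of Wigner's theorem for the direct product decompositions of an infinite set \cite{Harding}. He restricts an automorphism to intervals at the bottom of the structure, each a copy of the same structure on a smaller set where the automorphisms are known. He goes on to obtain locally defined bijections, and patches them to a permutation. Our groups have a similar shape, since the elements supported in a set of size $\kappa$ form a copy of $\Sym(\kappa)/S_\kappa(\kappa)$. For (3) we follow this plan, with Truss's theorem in the role of the 27-element theorem used by Harding. Here the local bijections agree on overlaps only up to a small error. Such bijections still patch to an isomorphism of groups, but they need not patch to a bijection of sets. For (2) we show that they can even connect sets of different cardinalities.

The set-theoretic tools are Todorcevic's function $\rho$ \cite{Todorcevic} and coherent families of finite-to-one functions, which we call gauges. The existence of such families was studied by Koszmider \cite{Koszmider}, and their possible non-existence by Clontz and Dow \cite{CD}. We prove the versions of their results that we need.

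Sections~2 and~3 give background on the groups and on set theory. Section~4 states the steps of the proof and deduces the Main Theorem from them. Section~5 finds what an isomorphism says about the cardinals. Sections~6 through~8 construct the exceptional isomorphisms. Section~9 extracts a gauge from an exceptional isomorphism, and Section~10 gives a model where this gauge cannot exist. Section~11 lists what remains open.

\section{Preliminaries about $G(\kappa,\lambda,X)$}

We work in ZFC. The support of a permutation $g$ is $\supp g=\{x:g(x)\neq x\}$, and $[X]^{\leq\kappa}$ is the set of subsets of $X$ of size at most $\kappa$.

\begin{defn}
A triple consists of infinite cardinals $\kappa<\lambda\leq\mu^+$. For a triple and a set $X$ of size $\mu$, let $G(\kappa,\lambda,X)=S_\lambda(X)/S_\kappa(X)$. A subset of $X$ is small if it has size less than $\kappa$, and $A\subseteq^*B$ means that $A\setminus B$ is small. Let $R(\kappa,\lambda,X)$ be the lattice of subsets of $X$ of size less than $\lambda$, where sets that differ by a small set are identified.
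\end{defn}

The group $G(\kappa,\lambda,X)$ acts on $R(\kappa,\lambda,X)$, and each of its elements has a well-defined support in this lattice. The lattice can be recovered from the group. Say that an element $b$ of a Boolean algebra supports an automorphism $g$ if $g$ fixes each element disjoint from $b$. We use the following form \cite[384D]{Fremlin} of the reconstruction theorem \cite{Rubin}.

\begin{thm}\label{rubin}
Let $\mathbb B,\mathbb B'$ be complete Boolean algebras, and let $G\leq\Aut(\mathbb B)$ and $G'\leq\Aut(\mathbb B')$. Suppose that each non-zero element of either algebra supports an involution in the corresponding group. Then for each isomorphism $\alpha:G\to G'$ there is an isomorphism $\beta:\mathbb B\to\mathbb B'$ with $\alpha(g)=\beta g\beta^{-1}$ for all $g\in G$.
\end{thm}

\begin{prop}\label{beta}
For each isomorphism $\alpha:G(\kappa,\lambda,X)\to G(\kappa',\lambda',Y)$ there is a lattice isomorphism $\beta:R(\kappa,\lambda,X)\to R(\kappa',\lambda',Y)$ with
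\[\beta(\supp g)=\supp\alpha(g)\quad\mbox{and}\quad\beta(ga)=\alpha(g)\beta(a).\]
\end{prop}

\begin{proof}
Let $\mathbb B$ be the completion of the power set of $X$ modulo small sets. Then $R(\kappa,\lambda,X)$ is dense in $\mathbb B$, and the action of the group extends to $\mathbb B$. The class of $\supp g$ supports $g$. By coloring the cycles of $g$, we can write $\supp g$ as a union of three sets $A$ with $g(A)\cap A=\emptyset$. No non-zero element beneath such an $A$ is fixed by $g$, so each element that supports $g$ lies above $A$. Thus $\supp g$ is the least element of $\mathbb B$ that supports $g$. In particular $G(\kappa,\lambda,X)$ acts faithfully.

Each infinite set is the support of an involution. So Theorem~\ref{rubin} applies to $\mathbb B$ and the corresponding algebra for $Y$. Also, $R(\kappa,\lambda,X)$ is exactly the set of least supports of group elements. The isomorphism given by the theorem preserves least supports, so it restricts as required.
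\end{proof}

We write $\beta(A)$ for any set representing the image of the class of $A$.

\begin{prop}\label{sizes}
The map $\beta$ induces an order isomorphism from the cardinals in $[\kappa,\lambda)$ to the cardinals in $[\kappa',\lambda')$. So it takes sets of size $\kappa$ to sets of size $\kappa'$. If $\kappa=\kappa'$, then $\lambda=\lambda'$ and $|\beta(A)|=|A|$ for each $A$ that is not small.
\end{prop}

\begin{proof}
Let $A,B\subseteq X$ have sizes in $[\kappa,\lambda)$. We claim that $|A|\leq|B|$ iff $A\subseteq^*g(B)\cup h(B)$ for some $g,h\in S_\lambda(X)$. The backward direction is clear. If $|A|\leq|B|$, let $C=A\cup B$. Partition $C$ into two pieces of size $|B|$, and choose $B_0\subseteq B$ with $|B_0|=|B\setminus B_0|=|B|$. Each piece is the image of $B_0$ under a permutation of $C$, and this gives the claim. By Proposition~\ref{beta}, both $\beta$ and its inverse preserve the comparison of sizes. The last statement holds since an isomorphism between initial segments of a well-ordering is the identity.
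\end{proof}

The result that we use at the bottom of the structure is due to Truss \cite{Truss}.

\begin{thm}\label{truss}
Each automorphism of $\Sym(\omega)/S_{\aleph_0}(\omega)$ is given by conjugation with a bijection between two cofinite subsets of $\omega$.
\end{thm}

\section{Preliminary results from set theory}

For unexplained notions see \cite{Jech}. We begin with an elementary fact.

\begin{prop}\label{chain}
Let $A$ be the union of an increasing chain of sets of size less than $\kappa$, indexed by an infinite regular cardinal $\theta$. Then $|A|\leq\kappa$, and if $|A|=\kappa$ then $\theta=\cf\kappa$.
\end{prop}

\begin{proof}
Well-order $A$ so that the members of the chain are initial segments. Their order types form a non-decreasing $\theta$-sequence of ordinals below $\kappa$, and its supremum is the order type of $A$.
\end{proof}

\begin{defn}
For an infinite cardinal $\kappa$, let $\Cov(\kappa)$ be the statement that for each cardinal $\nu\geq\kappa$, the poset $([\nu]^{\leq\kappa},\subseteq)$ has a cofinal subset of size at most $\nu^+$.
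\end{defn}

\begin{defn}
A singular cardinal $\nu$ of cofinality $\kappa$ is layered if there are sets $D_i(\gamma)$, for $i<\kappa$ and $\gamma<\nu^+$, such that
\begin{enumerate}
\item[(L1)] for fixed $\gamma$ the sets $D_i(\gamma)$ increase with $i$, have size less than $\nu$, and have union $\gamma$
\item[(L2)] if $\xi\in D_i(\gamma)$ then $D_i(\gamma)\cap\xi=D_i(\xi)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{jensen}
If $0^\#$ does not exist, then $\Cov(\kappa)$ holds for each infinite $\kappa$, and each singular cardinal is layered.
\end{prop}

\begin{proof}
Jensen's covering theorem \cite[Ch.~18]{Jech} says that each uncountable set of ordinals lies in a constructible set of the same size. There are at most $\nu^+$ constructible subsets of $\nu$, and this gives $\Cov(\kappa)$ for uncountable $\kappa$. Then $\Cov(\aleph_0)$ follows from $\Cov(\aleph_1)$, since $[\omega_1]^{\leq\aleph_0}$ has a cofinal subset of size $\aleph_1$.

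Let $\nu$ be singular. Covering gives $(\nu^+)^L=\nu^+$, so the principle $\square_\nu$, which holds in $L$ \cite{Jensen}, holds in $V$. Todorcevic \cite[\S7.3]{Todorcevic} shows that $\square_\nu$ provides a function $\rho:[\nu^+]^2\to\nu$ where for $\eta<\xi<\gamma<\nu^+$ and infinite cardinals $\tau<\nu$
\begin{gather*}
\rho(\eta,\gamma)\leq\max\{\rho(\eta,\xi),\rho(\xi,\gamma)\},\qquad
\rho(\eta,\xi)\leq\max\{\rho(\eta,\gamma),\rho(\xi,\gamma)\},\\
|\{\zeta<\gamma:\rho(\zeta,\gamma)\leq\tau\}|\leq\tau.
\end{gather*}
Take increasing infinite cardinals $\nu_i$ $(i<\cf\nu)$ cofinal in $\nu$, and set $D_i(\gamma)=\{\xi<\gamma:\rho(\xi,\gamma)\leq\nu_i\}$. The third inequality gives (L1) and the first two give (L2).
\end{proof}

\section{Outline of the proof of the main theorem}

We state the results proved in later sections and then assemble them. The first two, proved in Section~5, limit the possible isomorphisms.

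\begin{prop}\label{cardinals}
Suppose $G(\kappa,\lambda,\mu)\cong G(\kappa',\lambda',\mu')$. Then
\begin{enumerate}
\item $\cf\kappa=\cf\kappa'$ and $2^\kappa=2^{\kappa'}$
\item $\kappa=\kappa'$ and $\lambda=\lambda'$ if $\mu>\kappa$, or if $\kappa,\kappa'$ are regular, or if $\cf\kappa=\aleph_0$
\item $\mu=\mu'$ if $\lambda>\kappa^+$.
\end{enumerate}
\end{prop}

\begin{prop}\label{necessary}
Assume $\Cov(\kappa)$. If $\mu<\mu'$ and $G(\kappa,\kappa^+,\mu)\cong G(\kappa,\kappa^+,\mu')$, then $\mu>\kappa$, $\cf\mu=\cf\kappa$, and $\mu'=\mu^+$.
\end{prop}

Whether the remaining pairs are isomorphic depends on the following notion. Here, and in Sections~6 through~8, $\kappa$ is a fixed regular cardinal. So a union of fewer than $\kappa$ small sets is small.

\begin{defn}
Two functions are compatible if they agree on the intersection of their domains outside a small set. A function into $\kappa$ is proper if each of its fibers is small. A gauge on a set $Y$ is a family of pairwise compatible proper functions $h_T:T\to\kappa$, one for each $T\in[Y]^{\leq\kappa}$.
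\end{defn}

If $|Y|\leq\kappa$, the restrictions of an injection of $Y$ into $\kappa$ form a gauge. A larger set has no proper function, but it may have a gauge. Section~6 establishes the following.

\begin{prop}\label{gauges}
If $\Cov(\kappa)$ holds and each singular cardinal of cofinality $\kappa$ is layered, then every set has a gauge.
\end{prop}

Sections~7 and~8 contain the main construction.

\begin{thm}\label{exceptional}
Let $\mu$ be a layered singular cardinal of cofinality $\kappa$. If $\mu^+$ has a gauge, then $G(\kappa,\kappa^+,\mu)\cong G(\kappa,\kappa^+,\mu^+)$.
\end{thm}

In the last two results $\kappa=\aleph_0$. They are proved in Sections~9 and~10.

\begin{prop}\label{converse}
Assume $\Cov(\aleph_0)$. If $\mu<\mu'$ and $G(\aleph_0,\aleph_1,\mu)\cong G(\aleph_0,\aleph_1,\mu')$, then $\mu'$ has a gauge.
\end{prop}

\begin{prop}\label{model}
Relative to a supercompact cardinal, it is consistent that $\Cov(\aleph_0)$ holds and $\aleph_\omega$ has no gauge.
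\end{prop}

\begin{proof}[Proof of the Main Theorem]
(1) If $\lambda>\kappa^+$ then $\mu>\kappa$. So Proposition~\ref{cardinals} shows that all three cardinals are determined.

(2) Proposition~\ref{jensen} supplies the hypotheses on covering and layering. Suppose that distinct triples with regular first entries have isomorphic groups. By Proposition~\ref{cardinals} they differ only in the last entry and have $\lambda=\kappa^+$. By Proposition~\ref{necessary} they have the stated form. The converse follows from Proposition~\ref{gauges} and Theorem~\ref{exceptional}.

(3) Work in the model of Proposition~\ref{model}. By Proposition~\ref{cardinals}, a counterexample gives $G(\aleph_0,\aleph_1,\mu)\cong G(\aleph_0,\aleph_1,\mu')$ with $\mu<\mu'$. Then $\mu'>\aleph_\omega$ by Proposition~\ref{necessary}, and $\mu'$ has a gauge by Proposition~\ref{converse}. This restricts to a gauge on $\aleph_\omega$, a contradiction.
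\end{proof}

\section{Recovering the cardinals}

This section proves Propositions~\ref{cardinals} and~\ref{necessary}. Fix sets $X,Y$ of sizes $\mu,\mu'$, an isomorphism $\alpha:G(\kappa,\lambda,X)\to G(\kappa',\lambda',Y)$, and the map $\beta$ of Proposition~\ref{beta}.

\begin{prop}\label{kappa}
We have $\mu>\kappa$ iff $\mu'>\kappa'$, and in this case $\kappa=\kappa'$. In all cases $\cf\kappa=\cf\kappa'$ and $2^\kappa=2^{\kappa'}$.
\end{prop}

\begin{proof}
By Proposition~\ref{sizes}, $\beta$ maps $R=R(\kappa,\kappa^+,X)$ onto $R(\kappa',\kappa'^+,Y)$. The lattice $R$ has a largest element iff $\mu=\kappa$. Suppose $\mu>\kappa$. Any $\kappa$ elements of $R$ have an upper bound in $R$, while $\kappa^+$ disjoint sets of size $\kappa$ do not. So $R$ determines $\kappa$.

Suppose $\mu=\kappa$. Taking unions of blocks of a partition of $X$ into $\kappa$ sets of size $\kappa$ shows that $|R|=2^\kappa$. Fewer than $\cf\kappa$ sets have their union as a join in $R$. Now let $A_i$ $(i<\cf\kappa)$ be disjoint sets of size $\kappa$ with an upper bound $U$. Choose small sets $E_i\subseteq A_i\cap U$ whose union $E$ has size $\kappa$. Then $U\setminus E$ is a strictly smaller upper bound. So $\cf\kappa$ is the least size of a subset of $R$ with no join.
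\end{proof}

The next proof uses a direct product decomposition of $Y$.

\begin{prop}\label{countable}
If $\cf\kappa=\aleph_0$, then $\kappa=\kappa'$.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{kappa} and symmetry, we may assume $\mu=\kappa<\kappa'=\mu'$. Write $Y=\kappa^+\times\kappa'$, with rows $B_\xi=\{\xi\}\times\kappa'$, and let $A_\xi=\beta^{-1}(B_\xi)$. We choose recursively permutations $p_\xi$ $(\xi<\kappa^+)$ so that $p_\xi$ is supported in $A_\xi$, has $\kappa$ infinite cycles, and shares none of them with an earlier $p_\eta$. To do so, split $A_\xi$ into $\kappa$ pieces of size $\kappa$. By K\"onig's theorem there are $\kappa^{\aleph_0}>\kappa$ possible infinite cycles in each piece, so we can take one in each piece that has not been used.

Since $\kappa'$ is uncountable, discarding the cycles that are not contained in $B_\xi$ gives a representative $q_\xi$ of $\alpha(p_\xi)$ supported in $B_\xi$. Let $q$ be the permutation that acts as $q_\xi$ on each row $B_\xi$, and let $p$ represent $\alpha^{-1}(q)$. The support of $q_\xi^{-1}q$ is disjoint from $B_\xi$. So $p$ and $p_\xi$ agree on $A_\xi$ outside a small set, and one of the infinite cycles of $p_\xi$ is a cycle of $p$. This gives $\kappa^+$ cycles of a permutation of a set of size $\kappa$, which is impossible.
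\end{proof}

With Proposition~\ref{sizes}, these results give parts (1) and (2) of Proposition~\ref{cardinals}. In the rest of the section $\kappa=\kappa'$ and $\lambda=\lambda'$.

\begin{defn}
A set $Z'\subseteq Y$ carries a set $Z\subseteq X$ if $\beta(A)\subseteq^*Z'$ for each $A\subseteq Z$ of size $\kappa$.
\end{defn}

If $Z'$ carries $Z$, then
\begin{equation}\tag{A}\label{carry}
\beta^{-1}(B)\cap Z\mbox{ is small whenever }B\subseteq Y\setminus Z'\mbox{ and }|B|<\lambda.
\end{equation}
Indeed, a subset $A$ of this intersection of size $\kappa$ would have $\beta(A)\subseteq^*B\cap Z'=\emptyset$. In particular, a set that carries $X$ has small complement in $Y$, so has size $\mu'$.

\begin{proof}[Proof of Proposition~\ref{cardinals}(3)]
We show by induction on $\nu\geq\kappa$ that each $Z\subseteq X$ of size $\nu$ is carried by a set of size at most $\nu$. Taking $Z=X$ then gives $\mu'\leq\mu$, and symmetry gives equality.

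If $\nu=\kappa$, use $\beta(Z)$. Otherwise write $Z$ as the union of an increasing chain $Z_\xi$ $(\xi<\cf\nu)$ with $\kappa\leq|Z_\xi|<\nu$. By induction there is a single set $Z'$ of size at most $\nu$ that carries each $Z_\xi$. Suppose that no set of size at most $\nu$ carries $Z$. Then for $\zeta<\kappa^+$ we can recursively choose $A_\zeta\subseteq Z$ of size $\kappa$ so that
\[B_\zeta=\beta(A_\zeta)\setminus\Big(Z'\cup\bigcup_{\eta<\zeta}B_\eta\Big)\]
has size $\kappa$. The union $A$ of the $A_\zeta$ has size at most $\kappa^+<\lambda$, so $\beta(A)$ is defined, and it meets each of the disjoint sets $B_\zeta$. Thus $B=\beta(A)\setminus Z'$ has size greater than $\kappa$. Since $\beta^{-1}(B)\subseteq^*A\subseteq Z$, Proposition~\ref{sizes} shows that $\beta^{-1}(B)\cap Z$ has size greater than $\kappa$. By (\ref{carry}) its intersection with each $Z_\xi$ is small. This contradicts Proposition~\ref{chain}.
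\end{proof}

\begin{proof}[Proof of Proposition~\ref{necessary}]
Since $\mu'>\kappa$, Proposition~\ref{kappa} gives $\mu>\kappa$. If $Z\subseteq X$ has size $\nu\geq\kappa$, then the union of the images of a cofinal family in $[Z]^{\leq\kappa}$ carries $Z$. By $\Cov(\kappa)$ we can take this union to have size at most $\nu^+$. For $Z=X$ this gives $\mu'=\mu^+$.

Write $X$ as the union of an increasing chain $X_\xi$ $(\xi<\cf\mu)$ with $\kappa\leq|X_\xi|<\mu$. Each $X_\xi$ is carried by a set of size at most $\mu$, so all are carried by one set $Y_0$ of size at most $\mu$. Then $|Y\setminus Y_0|=\mu'$, and by (\ref{carry})
\begin{equation}\tag{B}\label{diagonal}
\beta^{-1}(S)\cap X_\xi\mbox{ is small for all }S\in[Y\setminus Y_0]^{\leq\kappa}\mbox{ and }\xi<\cf\mu.
\end{equation}
Take such an $S$ of size $\kappa$. Proposition~\ref{chain} applied to $\beta^{-1}(S)$ gives $\cf\mu=\cf\kappa$.
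\end{proof}

\section{Constructing gauges}

This section proves Proposition~\ref{gauges}. For $\kappa=\aleph_0$, Koszmider \cite{Koszmider} obtained gauges on each $\aleph_n$ in ZFC, and on all sets when $V=L$. Our step at singular cardinals uses the idea of a Jensen matrix, see \cite[Ch.~7]{Todorcevic}. The induction needs a stronger statement than existence.

\begin{defn}
Two gauges, possibly on different sets, are compatible if each member of one is compatible with each member of the other. A set $Y$ is good if for each family $\mc G$ of at most $\kappa$ pairwise compatible gauges, on any sets, there is a gauge on $Y$ compatible with each gauge in $\mc G$.
\end{defn}

Taking $\mc G$ empty shows that a good set has a gauge.

\begin{prop}\label{base}
Each set $Y$ of size at most $\kappa$ is good.
\end{prop}

\begin{proof}
We may assume that $\mc G$ is non-empty, and list its gauges in type $\kappa$, with repetitions if needed. Let $A_j$ be the intersection of $Y$ with the underlying set of the $j^{th}$ gauge, and let $f_j$ be the member of this gauge with domain $A_j$. Fix an injection $u:Y\to\kappa$. Set $h(y)=\max\{f_j(y),j\}$ where $j$ is least with $y\in A_j$, and $h(y)=u(y)$ if there is no such $j$.

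If $h(y)=i$, then either $u(y)=i$, or $f_j(y)\leq i$ for some $j\leq i$. So $h$ is proper. Fix $k<\kappa$. Outside a small subset of $A_k$ we have $f_k(y)\geq k$, and $f_j(y)=f_k(y)$ for each $j\leq k$ with $y\in A_j$. So $h$ is compatible with $f_k$, and therefore with each member of the $k^{th}$ gauge. The restrictions of $h$ form the required gauge.
\end{proof}

Say that a family $\mc B$ of sets spans the family $\bigcup_{B\in\mc B}[B]^{\leq\kappa}$.

\begin{prop}\label{step}
Suppose that $[Y]^{\leq\kappa}$ is the union of an increasing chain of families $J_\gamma$, indexed by an ordinal, where
\begin{enumerate}
\item each $J_\gamma$ is spanned by at most $\kappa$ good sets
\item $J_\gamma=\bigcup_{\xi<\gamma}J_\xi$ whenever $\cf\gamma>\kappa$.
\end{enumerate}
Then $Y$ is good.
\end{prop}

\begin{proof}
Given $\mc G$, we choose proper functions $h_T$ for $T\in J_\gamma$ by recursion on $\gamma$. We keep them compatible with each other and with all members of the gauges in $\mc G$. If $\cf\gamma>\kappa$ there is nothing new to choose. Otherwise $\gamma$ has a cofinal subset of size at most $\kappa$, so $\bigcup_{\xi<\gamma}J_\xi$ is spanned by at most $\kappa$ sets. The functions already chosen are then the members of at most $\kappa$ pairwise compatible gauges on these sets.

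Go through the good sets that span $J_\gamma$ one at a time. On each, choose a gauge compatible with those in $\mc G$, with the gauges just described, and with those chosen earlier at this stage. At most $\kappa$ gauges are involved in each choice. For each new $T\in J_\gamma$, take $h_T$ from one of the new gauges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gauges}]
We show by induction on $\nu=|Y|$ that $Y$ is good. By Proposition~\ref{base} we may assume $Y=\nu>\kappa$.

If $\cf\nu<\kappa$, partition $Y$ into fewer than $\kappa$ sets $Y_\xi$ of smaller size. Choose a gauge $h^\xi$ on each that is compatible with the gauges in $\mc G$, and let $h_T=\bigcup_\xi h^\xi_{T\cap Y_\xi}$. Since $\kappa$ is regular, this is a gauge of the required kind. If $\cf\nu>\kappa$, apply Proposition~\ref{step} with $J_\gamma=[\gamma]^{\leq\kappa}$ for $\gamma<\nu$.

Suppose $\cf\nu=\kappa$. Take sets $D_i(\gamma)$ showing that $\nu$ is layered, and a cofinal family $T_\xi$ $(\xi<\nu^+)$ in $[\nu]^{\leq\kappa}$. For $\gamma<\nu^+$ let $J_\gamma$ be spanned by the sets
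\[B_i(\gamma)=\bigcup\{T_\xi:\xi\in D_i(\gamma)\}\qquad(i<\kappa).\]
These have size less than $\nu$, so they are good, and they increase with $i$. If $\xi<\gamma$, then for all large $i$ we have $\xi\in D_i(\gamma)$, and so $D_i(\xi)\subseteq D_i(\gamma)$ by (L2). Thus $J_\xi\subseteq J_\gamma$ and $T_\xi\in J_\gamma$. So the $J_\gamma$ form a chain with union $[\nu]^{\leq\kappa}$.

Let $\cf\gamma>\kappa$, and let $T\subseteq B_i(\gamma)$ have size at most $\kappa$. For some $\xi<\gamma$, the sets $T_\eta$ with $\eta\in D_i(\gamma)\cap\xi$ cover $T$. Increase $i$ so that $\xi\in D_i(\gamma)$. Then (L2) gives $T\subseteq B_i(\xi)$, so $T\in J_\xi$. Proposition~\ref{step} now applies.
\end{proof}

\section{From gauges to local embeddings}

In this section and the next, $\mu$ is a singular cardinal of cofinality $\kappa$, layered by sets $D_i(\gamma)$, and $(h_T)$ is a gauge on $\mu^+$. Put
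\[X=\kappa\times\mu\quad\mbox{and}\quad Y=\mu^+,\]
and regard these sets as disjoint. There is no injection of $Y$ into $X$, but we will find compatible injections of all the members of $[Y]^{\leq\kappa}$. A point $y\in Y$ has a possible image $(i,\otp D_i(y))$ in each row of $X$. The gauge selects the row.

\begin{defn}
For each $T\in[Y]^{\leq\kappa}$ choose $\gamma_T<\mu^+$ with $T\subseteq\gamma_T$. For $y\in T$, let $i_T(y)$ be the least $i\geq h_T(y)$ with $y\in D_i(\gamma_T)$. Define $e_T:T\to X$ by
\[e_T(y)=\big(i_T(y),\,\otp D_{i_T(y)}(y)\big).\]
For $\gamma<\mu^+$, let $\pi_\gamma$ be the partial function from $X$ to $Y$ that takes $(i,\xi)$ to the element $y\in D_i(\gamma)$ with $\otp(D_i(\gamma)\cap y)=\xi$, if there is one.
\end{defn}

The order types here are less than $\mu$ by (L1), so $e_T$ does map into $X$.

\begin{prop}\label{embed}
For $S,T\in[Y]^{\leq\kappa}$
\begin{enumerate}
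\item $e_T$ is injective
\item $e_S$ and $e_T$ are compatible
\item if $\gamma_T<\gamma<\mu^+$, then $\pi_\gamma(e_T(y))=y$ for all $y\in T$ outside a small set.
\end{enumerate}
\end{prop}

\begin{proof}
By (L2) we have
\begin{equation}\tag{C}\label{inverse}
\pi_\gamma(i,\otp D_i(y))=y\quad\mbox{whenever }y\in D_i(\gamma).
\end{equation}
So $\pi_{\gamma_T}$ is a left inverse of $e_T$, giving (1).

Let $\gamma>\gamma_T$, and choose $k$ with $\gamma_T\in D_k(\gamma)$. For $i\geq k$, the sets $D_i(\gamma)$ and $D_i(\gamma_T)$ have the same intersection with $T$. Since $h_T$ is proper and $\kappa$ is regular, $h_T(y)\geq k$ for all $y\in T$ outside a small set. For these $y$,
\[i_T(y)\mbox{ is the least }i\geq h_T(y)\mbox{ with }y\in D_i(\gamma).\]
With (\ref{inverse}) this gives (3). For (2), take one $\gamma$ above $\gamma_S$ and $\gamma_T$. Since $h_S$ and $h_T$ are compatible, this description shows that $i_S$ and $i_T$ are compatible. So $e_S$ and $e_T$ are also.
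\end{proof}

We next show that each member of $[X]^{\leq\kappa}$ has, in effect, a preimage of size at most $\kappa$. This is where $\mu>\kappa$ is essential.

\begin{defn}
A set $T\in[Y]^{\leq\kappa}$ absorbs a set $U\subseteq X$ if for each $S\in[Y]^{\leq\kappa}$, the set $\{y\in S\setminus T:e_S(y)\in U\}$ is small.
\end{defn}

If $T$ absorbs $U$, so does each larger member of $[Y]^{\leq\kappa}$. If $T$ absorbs two sets, it absorbs their union.

\begin{prop}\label{absorb}
Each $U\in[X]^{\leq\kappa}$ is absorbed by some $T$, and each $T\in[Y]^{\leq\kappa}$ absorbs $e_T(T)$.
\end{prop}

\begin{proof}
Suppose that nothing absorbs $U$. Then we can recursively choose $S_\zeta\in[Y]^{\leq\kappa}$ for $\zeta<\kappa^+$ so that
\[E_\zeta=\Big\{y\in S_\zeta\setminus\bigcup_{\eta<\zeta}S_\eta\,:\,e_{S_\zeta}(y)\in U\Big\}\]
is not small. Since $\kappa^+<\mu^+$, some $\gamma<\mu^+$ lies above every $\gamma_{S_\zeta}$. By Proposition~\ref{embed}(3), each $E_\zeta$ meets $\pi_\gamma(U)$. But the $E_\zeta$ are $\kappa^+$ disjoint sets and $|\pi_\gamma(U)|\leq\kappa$, a contradiction.

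For the second statement, suppose $e_S(y)=e_T(t)$ with $y\in S\setminus T$ and $t\in T$. Since $e_{S\cup T}$ is injective, it differs from $e_S$ at $y$ or from $e_T$ at $t$. The first happens for a small set of $y$. The second happens for a small set of $t$, and each $t$ corresponds to at most one $y$.
\end{proof}

\section{Patching together local bijections}

We now prove Theorem~\ref{exceptional}. The first step shows how little is needed to patch local bijections to an isomorphism.

\begin{defn}
An atlas from a set $P$ to a set $Q$ is a family of pairwise compatible injections from members of $[P]^{\leq\kappa}$ into $Q$, such that each member of $[P]^{\leq\kappa}$ is contained in one of their domains, and each member of $[Q]^{\leq\kappa}$ is contained in one of their ranges.
\end{defn}

\begin{prop}\label{atlas}
Let $P,Q$ have size at least $\kappa$. An atlas from $P$ to $Q$ gives an isomorphism $G(\kappa,\kappa^+,P)\cong G(\kappa,\kappa^+,Q)$.
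\end{prop}

\begin{proof}
For $g\in S_{\kappa^+}(P)$, choose $f$ in the atlas whose domain contains $\supp g$. Let $g^f$ be $fgf^{-1}$ on the range of $f$ and the identity on the rest of $Q$. Suppose $f'$ is another choice. Let $E$ be the small set of $x\in\supp g$ such that $f$ and $f'$ differ at $x$ or at $g(x)$. For $x\in\supp g\setminus E$, both $g^f$ and $g^{f'}$ take $f(x)=f'(x)$ to $f(g(x))$. Both fix the points outside $f(\supp g)\cup f'(\supp g)$. So they agree outside the small set $f(E)\cup f'(E)$.

We therefore have a well-defined map $S_{\kappa^+}(P)\to G(\kappa,\kappa^+,Q)$. It is a homomorphism because one $f$ can be used for two permutations and their product. Its kernel is $S_\kappa(P)$ because $|\supp g^f|=|\supp g|$. It is onto because the support of any member of $S_{\kappa^+}(Q)$ is contained in the range of some $f$.
\end{proof}

The previous section lets us treat $X$ as if it were the union of a copy of $Y$ and a remainder. Since $Y$ is the union of two copies of itself, this should identify $X\cup Y$ with $X$. This is the absorption argument familiar from Pe{\l}czy\'nski's decomposition method for Banach spaces. Neither the copy of $Y$ nor the remainder is an actual subset of $X$, so we carry out the argument locally. Fix injections $s_0,s_1:Y\to Y$ whose ranges partition $Y$.

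\begin{defn}
A pair of sets $T\in[Y]^{\leq\kappa}$ and $U\in[X]^{\leq\kappa}$ is closed if
\begin{enumerate}
\item $T=s_0(T)\cup s_1(T)$
\item $e_T(T)\subseteq U$
\item $T$ absorbs $U$.
\end{enumerate}
For a closed pair define $f_{T,U}:U\cup T\to U$ by
\begin{align*}
f_{T,U}(y)&=e_T(s_1(y))&&\mbox{for }y\in T\\
f_{T,U}(e_T(y))&=e_T(s_0(y))&&\mbox{for }y\in T\\
f_{T,U}(x)&=x&&\mbox{for }x\in U\setminus e_T(T).
\end{align*}
\end{defn}

By (1), (2) and the injectivity of $e_T$, the map $f_{T,U}$ is a bijection.

\begin{prop}\label{patch}
The maps $f_{T,U}$ for closed pairs $(T,U)$ form an atlas from $X\cup Y$ to $X$.
\end{prop}

\begin{proof}
Let $T_0\in[Y]^{\leq\kappa}$ and $U_0\in[X]^{\leq\kappa}$. By Proposition~\ref{absorb}, some $T_1$ absorbs $U_0$. Let $T$ be the closure of $T_0\cup T_1$ under $s_0,s_1$ and their partial inverses, and let $U=U_0\cup e_T(T)$. These sets have size at most $\kappa$, and $T$ absorbs both $U_0$ and $e_T(T)$. So $(T,U)$ is a closed pair with $T_0\subseteq T$ and $U_0\subseteq U$. This gives the conditions on domains and ranges.

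It remains to show that any two maps $f=f_{T,U}$ and $f'=f_{T',U'}$ are compatible. Let $E$ be the union of the three sets
\begin{gather*}
\{y\in T\cap T':e_T(y)\neq e_{T'}(y)\},\\
\{y\in T\setminus T':e_T(y)\in U'\},\qquad\{y\in T'\setminus T:e_{T'}(y)\in U\}.
\end{gather*}
The first is small by Proposition~\ref{embed}, and the others are small since $T'$ absorbs $U'$ and $T$ absorbs $U$. If $y\in T\cap T'$, then $s_1(y)\in T\cap T'$, so $f(y)=f'(y)$ unless $s_1(y)\in E$.

Now take $x\in U\cap U'$ outside the small set $e_T(E\cap T)\cup e_{T'}(E\cap T')$. If $x=e_T(y)$, then $y\notin E$, so $y\in T'$ and $e_{T'}(y)=x$. The same holds with the two pairs exchanged. So there are two possibilities. If $x$ lies in neither $e_T(T)$ nor $e_{T'}(T')$, then $f(x)=x=f'(x)$. Otherwise $x=e_T(y)=e_{T'}(y)$ for some $y\in T\cap T'$, and $f(x)=f'(x)$ unless $s_0(y)\in E$. Since $s_0$ and $s_1$ are injective, the exceptions form a small set.
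\end{proof}

Since $|X|=\mu$ and $|X\cup Y|=\mu^+$, Propositions~\ref{atlas} and~\ref{patch} prove Theorem~\ref{exceptional}.

\begin{rmk}{\em
The construction of a gauge on $\mu^+$ used hypotheses beyond ZFC only at singular cardinals $\nu\leq\mu$ of cofinality $\kappa$. So the isomorphism $G(\aleph_0,\aleph_1,\aleph_\omega)\cong G(\aleph_0,\aleph_1,\aleph_{\omega+1})$ follows from $\square_{\aleph_\omega}$ and the existence of a cofinal family of size $\aleph_{\omega+1}$ in $[\aleph_\omega]^{\leq\aleph_0}$.}
\end{rmk}

\section{From isomorphisms to gauges}

This section proves Proposition~\ref{converse}. From now on $\kappa=\aleph_0$, so small means finite. Let $X,Y$ be any infinite sets, let $\alpha:G(\aleph_0,\aleph_1,X)\to G(\aleph_0,\aleph_1,Y)$ be an isomorphism, and let $\beta$ be given by Proposition~\ref{beta}. We first restrict $\alpha$ to the bottom of the structure to obtain local bijections.

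\begin{prop}\label{local}
For each countably infinite $S\subseteq Y$ there is an injection $f_S$ from a cofinite subset of $S$ into $X$ such that $f_S(B)$ represents $\beta^{-1}(B)$ for each $B\subseteq S$. Any two of these injections are compatible.
\end{prop}

\begin{proof}
Let $G_S$ be the subgroup of elements $g$ with $\supp g\subseteq^*S$. Multiplying by finitely many transpositions removes from the support the points outside $S$. So $G_S$ is naturally $\Sym(S)/S_{\aleph_0}(S)$. By Proposition~\ref{beta}, $\alpha^{-1}$ maps $G_S$ onto the corresponding subgroup $G_A$ for the countably infinite set $A=\beta^{-1}(S)$. By Theorem~\ref{truss}, it does so by conjugation with a bijection $f_S$ between cofinite subsets of $S$ and $A$. Each infinite $B\subseteq S$ is the support of an element of $G_S$, so $f_S(B)$ represents $\beta^{-1}(B)$. For finite $B$ this is trivial.

Suppose $f_S$ and $f_{S'}$ differ at infinitely many points of their common domain. Since both are injective, we can choose such points $y_0,y_1,\ldots$ so that the 2-element sets $\{f_S(y_n),f_{S'}(y_n)\}$ are pairwise disjoint. Let $B$ be the set of the $y_n$. Then the disjoint infinite sets $f_S(B)$ and $f_{S'}(B)$ both represent $\beta^{-1}(B)$, a contradiction.
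\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}]
Let $|X|=\mu$ and $|Y|=\mu'$. By Proposition~\ref{necessary}, $\cf\mu=\aleph_0$. Take the chain $X_n$ $(n<\omega)$ and the set $Y_0$ from its proof. For countably infinite $S\subseteq Y\setminus Y_0$, let $h_S(y)$ be the least $n$ with $f_S(y)\in X_n$, and let $h_S(y)=0$ at the finitely many points where $f_S$ is undefined. For finite $S$ let $h_S=0$. These functions are finite-to-one by (\ref{diagonal}), and pairwise compatible by Proposition~\ref{local}. So they form a gauge on $Y\setminus Y_0$, which has size $\mu'$.
\end{proof}

\section{A model with no gauge on $\aleph_\omega$}

This section proves Proposition~\ref{model}. That gauges can fail to exist was shown by Clontz and Dow \cite{CD}. We need failure at $\aleph_\omega$ together with $\Cov(\aleph_0)$, so we give a proof. The model is of the kind used for Chang's conjecture at $\aleph_\omega$ \cite{LMS}, and the reflection step follows an argument of Hayut \cite{Hayut}.

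Start with a model $V$ of GCH with a supercompact cardinal $\delta$. This is consistent if a supercompact cardinal is \cite{Menas}. Put $\nu=\delta^{+\omega}$ and $\Pi=\prod_{n<\omega}\delta^{+n}$, so $|\Pi|=\nu^+$. We view each $x\in\Pi$ as a countable subset of $\omega\times\nu$.

\begin{prop}\label{reflect}
There is an uncountable cardinal $\tau<\delta$ such that each $W\subseteq\Pi$ of size $\nu^+$ has a subset $W'$ with $|W'|=\tau^+$ and $|\bigcup W'|\leq\tau$.
\end{prop}

\begin{proof}
Suppose not. For each uncountable cardinal $\tau<\delta$, list a counterexample without repetition as $x(\tau,\xi)$ for $\xi<\nu^+$. Take an elementary embedding $j:V\to M$ with critical point $\delta$, where $j(\delta)>\nu^+$ and $M$ is closed under $\nu^+$-sequences. In $M$, $\nu$ is an uncountable cardinal below $j(\delta)$, and its successor is the true $\nu^+$. The set
\[W'=\{j(x)(\nu,j(\xi)):\xi<\nu^+\}\]
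belongs to $M$, has size $\nu^+$ there, and lies in the counterexample that $j(x)$ lists for $\nu$.

The value of $j(x)(\nu,j(\xi))$ at $n$ is $j(F)(\nu)$, where $F$ is the function $\tau\mapsto x(\tau,\xi)(n)$. This $F$ is a partial function from $\delta$ to $\delta^{+n}$. By GCH there are only $\nu$ such functions as $n$ varies. So $|\bigcup W'|\leq\nu$ in $V$, and by closure also in $M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
Take $\tau$ as in Proposition~\ref{reflect}. Below, $\Pi$ and the successors of $\tau$ and $\delta$ are those of $V$. Force with
\[\mathbb P=\Col(\tau^{++},\delta)\times\Col(\omega,\tau).\]
The first factor adds no sequences of length $\tau^+$, and the second has size $\tau$. So in the extension $\tau$ is countable, $\tau^+=\aleph_1$, and $|\delta|\leq\aleph_2$. Since $|\mathbb P|=\delta$, the cardinals above $\delta$ are preserved, and $\nu=\aleph_\omega$. Counting names shows that $2^{\aleph_0}\leq\delta^+$ and that GCH still holds from $\delta^+$ on. Each $[\aleph_n]^{\leq\aleph_0}$ has a cofinal subset of size at most $\aleph_n$ in ZFC, so $\Cov(\aleph_0)$ holds in the extension.

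Suppose that in the extension $(h_T)$ is a gauge on $\omega\times\nu$. For $x\in\Pi$ define $g_x:\omega\to\omega$ by $g_x(n)=h_x(n,x(n))$. Since $2^{\aleph_0}<\nu^+$, there is one $g$ with $g_x=g$ for $\nu^+$ many $x$. Since $|\mathbb P|<\nu^+$, a single condition in the generic filter forces this for $\nu^+$ many $x$. So there is a set $W\subseteq\Pi$ in $V$, of size $\nu^+$, with $g_x=g$ for all $x\in W$.

Choose $W'\subseteq W$ in $V$ by Proposition~\ref{reflect}, and let $S=\bigcup W'$. In the extension $W'$ is uncountable and $S$ is countable. For each $x\in W'$, compatibility gives $h_S(n,x(n))=g(n)$ for all large $n$. So there are $m<\omega$ and an uncountable $W''\subseteq W'$ whose members all agree below $m$ and satisfy this equation for all $n\geq m$. Since $h_S$ is finite-to-one, $\{x(n):x\in W''\}$ is finite for each $n$.

The second factor of $\mathbb P$ has size $\tau$, so $W''$ has a subset $W^*$ of size $\tau^+$ that lies in the extension by the first factor. That factor adds no subsets of $W'$, so $W^*\in V$. In $V$, the set $W^*$ is contained in a countable product of finite sets. Thus $\tau^+\leq2^{\aleph_0}=\aleph_1$ in $V$, contradicting that $\tau$ is uncountable there.
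\end{proof}

All the results stated in Section~4 are now proved, and with them the Main Theorem.

\section{Concluding remarks}

An atlas identifies more than permutation groups. For $\kappa=\aleph_0$, an operator on $\ell^2(P)$ with separable range is supported on a countable subset of $P$. Two compatible injections defined on that subset conjugate it to operators that differ by one of finite rank. So if $0^\#$ does not exist, the argument of Proposition~\ref{atlas} shows that the operators with separable range, modulo the compact operators, form isomorphic C*-algebras in dimensions $\aleph_\omega$ and $\aleph_{\omega+1}$.

For the groups, the following cases are not decided here.

\begin{question}
Assume $V=L$. If $\kappa<\mu$ are singular cardinals of the same cofinality, is $G(\kappa,\kappa^+,\mu)$ isomorphic to $G(\kappa,\kappa^+,\mu^+)$?
\end{question}

Under GCH the cardinal $2^\kappa$ determines $\kappa$. So by Propositions~\ref{sizes}, \ref{cardinals} and~\ref{necessary}, these are the only pairs whose status in $L$ is left open. Our construction of gauges uses the regularity of $\kappa$ already in Proposition~\ref{base}.

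\begin{question}
Does ZFC prove that $\Sym(\kappa)/S_\kappa(\kappa)$ determines $\kappa$?
\end{question}

By Proposition~\ref{cardinals}, a counterexample requires $\kappa<\kappa'$ of the same uncountable cofinality with $2^\kappa=2^{\kappa'}$.

\begin{question}
Is it consistent that all the groups $G(\kappa,\lambda,\mu)$ are pairwise non-isomorphic?
\end{question}

The Main Theorem shows that this would imply the existence of $0^\#$, and that it is consistent for $\kappa=\aleph_0$.

\end{document}
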